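\documentclass{amsart}

\usepackage{amssymb,bm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{assump}[thm]{Assumption}
\newtheorem{rem}[thm]{Remark}

\newcommand{\arxiv}[1]{arXiv:\href{http://arxiv.org/abs/#1}{#1}}

\begin{document}

\title[Tight relative designs and reproducing kernels]{Tight relative $t$-designs on two shells in hypercubes, and reproducing kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bannai, Bannai, Tanaka, and Zhu proved two theorems on tight relative $2e$-designs in the hypercube $\mathcal{Q}_n$ with block sizes $\ell$ and $m$, where $e\leqslant\ell<m\leqslant n-\ell$.
The first says that such a design carries a coherent configuration whose distances are given by the zeros of three explicit polynomials, one of them a Hahn polynomial.
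The second says that, for $\delta<1/2$ and each $e\geqslant e_0(\delta)$, only finitely many such designs satisfy $\ell<c\cdot n^{\delta}$.
We give short proofs of both.
The first is read off from a reproducing kernel, without the Terwilliger algebra.
For the second, a double count showing that $n\leqslant\ell^2$ whenever $e\geqslant2$ replaces both the asymptotic analysis of zeros and the estimates on primes.
It also shows that one can take $e_0(\delta)=2$, which is best possible.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is Delsarte's \emph{relative} $t$-\emph{designs} \cite{Delsarte1977PRR} in the $n$-dimensional hypercube $\mathcal{Q}_n$.
Such a design is a weighted family of subsets of an $n$-set, in which several block sizes may occur; the subsets of a given size form a \emph{shell}.
When $t=2e$, there is a Fisher-type lower bound on the number of blocks \cite{BB2012JAMC,Xiang2012JCTA}, and the designs attaining it are called \emph{tight}.
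On one shell these are the tight combinatorial $2e$-designs, whose intersection numbers are determined by the zeros of a Hahn polynomial \cite{Delsarte1973PRRS,RW1975OJM}.
By comparing these zeros with those of a Hermite polynomial, Bannai \cite{Bannai1977QJMO} proved that the non-trivial examples are finite in number for each $e\geqslant5$.
Xiang \cite{Xiang2023pre} later classified them for all $e\geqslant2$, working instead with the coefficients of the polynomial and with prime gaps.

The case of two shells was treated for $e=1$ by Bannai, Bannai, and Bannai \cite{BBB2014DM}, and for general $e$ by Bannai, Bannai, Tanaka, and Zhu \cite{BBTZ2022AMC}.
The latter paper has two main results.
The first \cite[Theorem 5.3]{BBTZ2022AMC} produces a coherent configuration with two fibers, and identifies its distances with the zeros of three polynomials of degree $e$.
Its proof uses the irreducible modules and explicit matrix units of the Terwilliger algebra of $\mathcal{Q}_n$.
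See \cite{BSZ2026pre,Suda2022LAA} for later work on these configurations.
The second \cite[Theorem 7.1]{BBTZ2022AMC} is a finiteness theorem for designs whose smaller block size $\ell$ is below $c\cdot n^{\delta}$, where $\delta<1/2$ and $e$ is large in terms of $\delta$.
Its proof combines the first result with a second-order analysis of the limit from Hahn to Hermite polynomials, and with a variant of a theorem of Schur on prime factors of consecutive odd integers.

Our purpose is to prove both results by simpler means.
Theorem \ref{structure} is the first of them.
We obtain it from the reproducing kernel of the polynomials of degree at most $e$ on the two shells.
No decomposition into irreducible modules is needed to compute this kernel: all its coefficients but the last follow at once from orthogonality in one variable, and a single test function gives the last.
Theorem \ref{finiteness} is the second result, extended to all $e\geqslant2$.
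The point here is that the blocks of size $\ell$ have only $e$ intersection numbers, so that one of $0,1,\dots,e$ is missing.
Counting the blocks through a set of the missing size gives $n\leqslant\ell^2$.
The only result quoted in the proofs is the orthogonality relation of the Hahn polynomials.

Several of the ingredients are well known.
Lemma \ref{kernel on Y} begins with Mysovskikh's description of minimal cubature formulas by reproducing kernels (cf.~\cite{HNSV2011pre}), a matrix form of which appears in the proof of \cite[Theorem 3.14]{BBTZ2022AMC}.
The other two assertions of that lemma are found in \cite[Theorem 2.1]{BBB2014DM} and \cite[Theorem 3.3]{BBZ2017DCC}; see also \cite{Kageyama1991AC}.
The test function is a standard discrete harmonic (cf.~\cite{Delsarte1978SIAM}).
The passage from high strength and few distances to coherence goes back to \cite{Delsarte1973PRRS,DGS1977GD}, and was extended to several fibers in \cite{BB2010CM,Suda2010JCTA,Suda2022LAA}.
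We prove all of these in the form needed.

Section \ref{sec: background} contains the definitions and two lemmas on polynomial functions.
The two theorems are proved in Sections \ref{sec: structure} and \ref{sec: finiteness}.

\section{Relative \texorpdfstring{$t$}{t}-designs in \texorpdfstring{$\mathcal{Q}_n$}{Qn} and Hahn polynomials}\label{sec: background}

We take the vertex set $X$ of $\mathcal{Q}_n$ to be the set of subsets of $\{1,2,\dots,n\}$.
By symmetry we may take $\emptyset$ as the base vertex, so that the shell $X_i$ consists of the $i$-subsets.
The symmetric group $\mathfrak{S}_n$ acts on $X$, and the orbit of a pair $(y,z)$ is determined by $|y|$, $|z|$, and $|y\cap z|$.

For $z\in X$, let $x_a(z)=1$ if $a\in z$ and $x_a(z)=0$ otherwise.
Let $P_t$ be the space of real functions on $X$ given by polynomials of degree at most $t$ in $x_1,\dots,x_n$.
The monomials $x_S=\prod_{a\in S}x_a$ with $|S|\leqslant t$ form a basis of $P_t$.
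We write $M_i(f)$ for the mean of a function $f$ over $X_i$.

Given a non-empty $Y\subset X$ and $\omega:Y\rightarrow(0,\infty)$, put
\begin{equation*}
	Y_i=Y\cap X_i, \qquad \omega_i=\sum_{y\in Y_i}\omega(y), \qquad L=\{i:Y_i\ne\emptyset\}, \qquad X_L=\bigsqcup_{i\in L}X_i.
\end{equation*}

\begin{defn}
The pair $(Y,\omega)$ is a \emph{relative} $t$-\emph{design} supported on $X_L$ if
\begin{equation}\label{design}
	\sum_{y\in Y}\omega(y)f(y)=\sum_{i\in L}\omega_iM_i(f) \qquad (f\in P_t).
\end{equation}
A relative $2e$-design is \emph{tight} if $|Y|=\dim V$, where $V$ is the space of restrictions to $X_L$ of the functions in $P_e$.
\end{defn}

\begin{rem}
These definitions agree with those of \cite{BBTZ2022AMC}.
The $r^{\mathrm{th}}$ eigenspace of $\mathcal{Q}_n$ is spanned by the characters $\chi_S=\prod_{a\in S}(1-2x_a)$ with $|S|=r$, and the $\chi_S$ with $|S|\leqslant t$ span $P_t$.
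The condition used there, which is Delsarte's, says that $\sum_y\omega(y)\chi_S(y)$ depends only on $|S|$ when $|S|\leqslant t$.
Equivalently, the left side of \eqref{design} equals its own average under $\mathfrak{S}_n$, and that average is the right side.
\end{rem}

For $y\in X$, define $\xi_y\in P_1$ by
\begin{equation*}
	\xi_y(z)=|y\setminus z|=|y|-\sum_{a\in y}x_a(z).
\end{equation*}
The Hamming distance between $y\in X_i$ and $z\in X_j$ is $2\xi_y(z)+j-i$.

\begin{lem}\label{zonal}
Let $y\in X_i$ and $f\in P_e$.
If the restriction of $f$ to $X_j$ is invariant under the stabilizer of $y$ in $\mathfrak{S}_n$, then it is a polynomial in $\xi_y$ of degree at most $e$.
\end{lem}

\begin{proof}
The average of $x_S$ under the stabilizer is a constant multiple of the function $z\mapsto\binom{|z\cap y|}{|S\cap y|}\binom{|z\setminus y|}{|S\setminus y|}$.
On $X_j$ we have $|z\cap y|=i-\xi_y(z)$ and $|z\setminus y|=j-i+\xi_y(z)$, so this is a polynomial in $\xi_y$ of degree at most $|S|$.
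\end{proof}

Let $i\leqslant j$ and $y\in X_i$.
On $X_j$, the function $\xi_y$ takes the values $\xi=0,1,\dots,\min\{i,n-j\}$, with relative frequencies $\binom{n-j}{\xi}\binom{j}{i-\xi}/\binom{n}{i}$.
The orthogonal polynomials for this distribution are the \emph{Hahn polynomials}
\begin{equation}\label{Hahn}
	\varphi_r^{i,j}(\xi)=\sum_{k=0}^r\frac{(-\xi)_k(-r)_k(r-n-1)_k}{(j-n)_k(-i)_k\,k!} \qquad (0\leqslant r\leqslant\min\{i,n-j\}),
\end{equation}
where $(a)_k=a(a+1)\cdots(a+k-1)$.
We have $\deg\varphi_r^{i,j}=r$ and $\varphi_r^{i,j}(0)=1$.
Setting $d_r=\binom{n}{r}-\binom{n}{r-1}$, with $d_0=1$, the orthogonality relation reads
\begin{equation}\label{orthogonality}
	M_j\bigl(\varphi_r^{i,j}(\xi_y)\,\varphi_s^{i,j}(\xi_y)\bigr)=\frac{\delta_{r,s}}{d_r}\cdot\frac{\binom{j}{r}\binom{n-i}{r}}{\binom{i}{r}\binom{n-j}{r}}.
\end{equation}
For $i\leqslant n-j$ this is \cite[(9.5.2)]{KLS2010B} with $(\alpha,\beta,N)=(j-n-1,-j-1,i)$.
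The other case follows on replacing $(i,j)$ by $(n-j,n-i)$, which preserves the distribution, the polynomials, and the right side.
Note that the last fraction equals $1$ when $i=j$.

The next lemma supplies our test function.
Fix $e\geqslant1$, and put
\begin{equation*}
	\nu_k=\frac{\binom{n-2e}{k-e}}{\binom{n}{k}}=\frac{\binom{k}{e}\binom{n-k}{e}}{\binom{n}{e}\binom{n-e}{e}}>0 \qquad (e\leqslant k\leqslant n-e).
\end{equation*}

\begin{lem}\label{test function}
Let $y\in X_i$, where $e\leqslant i\leqslant n-e$.
There exist $h\in P_e$ with $h(y)=1$, and a linear functional $\Lambda$ on $P_e$ vanishing on $P_{e-1}$, such that
\begin{enumerate}[\upshape(i)]
\item $M_k(fh)=\nu_k\Lambda(f)$ for all $f\in P_e$ and $e\leqslant k\leqslant n-e$;
\item $\nu_i\Lambda\bigl(\varphi_e^{i,i}(\xi_y)\bigr)=1/d_e$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose distinct points $a_1,\dots,a_e\in y$ and $b_1,\dots,b_e\notin y$, and set
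\begin{equation*}
	h=\prod_{s=1}^e(x_{a_s}-x_{b_s}), \qquad \Lambda(x_S)=h(S) \quad (|S|\leqslant e).
\end{equation*}
Clearly $h(y)=1$, and $h(S)=0$ if $|S|<e$.

(i) We may assume that $f=x_S$.
If $S$ misses a pair $\{a_s,b_s\}$, then $h(S)=0$.
Moreover, transposing this pair changes the sign of $x_Sh$, so that $M_k(x_Sh)=0$ as well.
Otherwise $S$ consists of one point from each pair.
Then $x_Sh$ equals $h(S)$ on the $\binom{n-2e}{k-e}$ members of $X_k$ which meet the $2e$ chosen points exactly in $S$, and vanishes on the rest of $X_k$.

(ii) The function $\varphi_e^{i,i}(\xi_y)$ involves only the $x_a$ with $a\in y$, so $\Lambda$ picks out its coefficient of $x_{a_1}\cdots x_{a_e}$.
This is $e!$ times the coefficient of $(-\xi)^e$ in $\varphi_e^{i,i}(\xi)$, and by \eqref{Hahn} it equals $\binom{n-e+1}{e}\big/\bigl(\binom{i}{e}\binom{n-i}{e}\bigr)$.
Multiplying by $\nu_i$ gives
\begin{equation*}
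	\frac{\binom{n-e+1}{e}}{\binom{n}{e}\binom{n-e}{e}}=\frac{n-e+1}{(n-2e+1)\binom{n}{e}}=\frac{1}{d_e}. \qedhere
\end{equation*}
\end{proof}

\section{The structure of tight relative \texorpdfstring{$2e$}{2e}-designs on two shells}\label{sec: structure}

We work under the same hypothesis as \cite[Assumption 5.2]{BBTZ2022AMC}:

\begin{assump}\label{standing}
From now on, $e$ is a positive integer and $(Y,\omega)$ is a tight relative $2e$-design in $\mathcal{Q}_n$ with $L=\{\ell,m\}$, where
\begin{equation*}
	e\leqslant\ell<m\leqslant n-\ell.
\end{equation*}
\end{assump}

In particular, $n>2e$, and $\min\{i,n-j\}\geqslant e$ for all $i,j\in L$.
On $X_L$, the characteristic functions of the two shells are given by the following elements of $P_1$:
\begin{equation*}
	u_{\ell}(z)=\frac{m-|z|}{m-\ell}, \qquad u_m(z)=\frac{|z|-\ell}{m-\ell}.
\end{equation*}
We equip $V$ with the inner product
\begin{equation*}
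	\langle f,g\rangle=\omega_{\ell}M_{\ell}(fg)+\omega_mM_m(fg).
\end{equation*}
For $y\in X_L$, the \emph{reproducing kernel} $K_y$ is the unique element of $V$ such that
\begin{equation}\label{reproducing}
	\langle K_y,f\rangle=f(y) \qquad (f\in V).
\end{equation}
Since $\mathfrak{S}_n$ preserves $V$ and its inner product, we have $K_{\sigma y}(\sigma z)=K_y(z)$ for all $\sigma\in\mathfrak{S}_n$.
We compute $K_y$ in two ways.

\begin{lem}\label{kernel on Y}
We have $K_y(z)=\delta_{y,z}/\omega(y)$ for $y,z\in Y$.
Moreover, for each $i\in L$, the weight $\omega$ is constant on $Y_i$, and
\begin{equation}\label{shell design}
	\sum_{z\in Y_i}f(z)=|Y_i|\,M_i(f) \qquad (f\in P_{2e-1}).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{design}, we have $\langle f,g\rangle=\sum_{z\in Y}\omega(z)f(z)g(z)$ for $f,g\in V$.
Hence the restriction map $V\rightarrow\mathbb{R}^Y$ is injective, and by tightness it is bijective.
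The element of $V$ which restricts to $z\mapsto\delta_{y,z}/\omega(y)$ satisfies \eqref{reproducing}, and is therefore $K_y$.
It follows that $\omega(y)=1/K_y(y)$ depends only on $|y|$.
Now \eqref{shell design} is obtained by applying \eqref{design} to $u_if\in P_{2e}$.
\end{proof}

For $i\in L$, put $\theta_i=\omega_i\nu_i/(\omega_{\ell}\nu_{\ell}+\omega_m\nu_m)>0$.
Define three polynomials of degree exactly $e$ by
\begin{equation}\label{psi}
	\psi_e^{i,i}=\sum_{r=0}^{e-1}d_r\varphi_r^{i,i}+\theta_id_e\varphi_e^{i,i} \quad (i\in L), \qquad \psi_e^{\ell,m}=\varphi_e^{\ell,m}.
\end{equation}
These are the polynomials of the same names in \cite[Section 5]{BBTZ2022AMC}, where the denominator of $\theta_i$ is written as $2^{n-2e}\kappa_e$.

\begin{lem}\label{kernel on X}
Let $i,j\in L$ with $i\leqslant j$, and let $y\in X_i$.
On $X_j$, the function $\omega_jK_y$ is a non-zero multiple of $\psi_e^{i,j}(\xi_y)$, and the two are equal if $i=j$.
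\end{lem}

\begin{proof}
Write $\varphi_r$ for the function $\varphi_r^{i,j}(\xi_y)\in P_r$.
By Lemma \ref{zonal}, there are scalars $c_r$ such that
\begin{equation*}
	\omega_jK_y=\sum_{r=0}^ec_r\varphi_r \qquad \text{on} \ X_j.
\end{equation*}
For $r<e$ we may take $f=u_j\varphi_r$ in \eqref{reproducing}.
By \eqref{orthogonality}, this gives $c_rM_j(\varphi_r^2)=u_j(y)\varphi_r(y)=\delta_{i,j}$, and thus $c_r=\delta_{i,j}d_r$.

To find $c_e$, let $h$ and $\Lambda$ be as in Lemma \ref{test function}, and let $g\in P_e$ restrict to $K_y$.
Then
\begin{equation*}
	1=h(y)=\langle K_y,h\rangle=(\omega_{\ell}\nu_{\ell}+\omega_m\nu_m)\Lambda(g).
\end{equation*}
Since $\Lambda$ vanishes on $P_{e-1}$, we conclude that
\begin{equation*}
	\theta_j=\omega_j\nu_j\Lambda(g)=M_j(\omega_jK_yh)=c_e\nu_j\Lambda(\varphi_e).
\end{equation*}
Hence $c_e\ne0$.
If $i=j$, then $c_e=\theta_id_e$ by Lemma \ref{test function}\,(ii).
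\end{proof}

A \emph{coherent algebra} on $Y$ is an algebra of complex $Y\times Y$ matrices which contains the identity and all-ones matrices, and is closed under entrywise products and conjugate transposition.
Its basis of $0$--$1$ matrices with disjoint supports describes a \emph{coherent configuration}.
The diagonal members of this basis partition $Y$ into \emph{fibers}, and the \emph{type} records the number of basis matrices supported on each ordered pair of fibers.

Let $\bm{H}$ be the space of complex $Y\times Y$ matrices whose $(y,z)$-entry depends only on $|y|$, $|z|$, and $|y\cap z|$, or equivalently, on $|y|$, $|z|$, and the Hamming distance.
For $i,j\in L$ with $i\leqslant j$, let
\begin{equation*}
	D_{i,j}=\bigl\{|y\setminus z|:y\in Y_i,\ z\in Y_j,\ y\ne z\bigr\}.
\end{equation*}
Thus $\xi\in D_{i,j}$ precisely when $2\xi+j-i$ is a non-zero distance occurring between $Y_i$ and $Y_j$.
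We can now prove the first main result.

\begin{thm}[{\cite[Theorem 5.3]{BBTZ2022AMC}}]\label{structure}
Under Assumption \ref{standing}, we have the following.
\begin{enumerate}[\upshape(i)]
\item $\bm{H}$ is a coherent algebra, with fibers $Y_{\ell},Y_m$ and type $\left[\begin{smallmatrix} e+1 & e \\ e & e+1 \end{smallmatrix}\right]$.
\item For $i,j\in L$ with $i\leqslant j$, the set of zeros of $\psi_e^{i,j}$ is $D_{i,j}$. All these zeros are simple and integral.
\end{enumerate}
\end{thm}

\begin{proof}
(ii) By Lemmas \ref{kernel on Y} and \ref{kernel on X}, the polynomial $\psi_e^{i,j}$ vanishes on $D_{i,j}$.
As it has degree $e$, it suffices to show that $|D_{i,j}|\geqslant e$.
Suppose not, and take $y\in Y_i$.
Then
\begin{equation*}
	f=\xi_y\prod_{a\in D_{i,j}}(\xi_y-a)^2
\end{equation*}
lies in $P_{2e-1}$, is non-negative, and vanishes on $Y_j$.
By \eqref{shell design}, it vanishes on all of $X_j$.
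This is impossible, since $\xi_y$ takes each of the values $1,2,\dots,e$ on $X_j$.

(i) Only closure under matrix multiplication needs proof; the type is then given by (ii).
For $i,j\in L$ and $0\leqslant r<e$, let $B_r^{i,j}\in\bm{H}$ have entries $|y\cap z|^r$ on $Y_i\times Y_j$ (with $0^0=1$) and zeros elsewhere.
Let $I_i\in\bm{H}$ be the diagonal $0$--$1$ matrix of $Y_i$.
By (ii), $|y\cap z|$ takes only $e$ values on pairs of distinct $y\in Y_i$ and $z\in Y_j$.
Hence, by interpolation, the $B_r^{i,j}$ and the $I_i$ span $\bm{H}$.
The only products of these which are not obviously in $\bm{H}$ are the $B_r^{i,j}B_s^{j,k}$.
Since $r+s\leqslant 2e-2$, it follows from \eqref{shell design} that the entry of such a product at $(y,z)\in Y_i\times Y_k$ is
\begin{equation*}
	\sum_{w\in Y_j}|y\cap w|^r|w\cap z|^s=\frac{|Y_j|}{|X_j|}\sum_{w\in X_j}|y\cap w|^r|w\cap z|^s.
\end{equation*}
The right side depends only on the $\mathfrak{S}_n$-orbit of $(y,z)$, so the product lies in $\bm{H}$.
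\end{proof}

The diagonal values of the kernel determine the weights.

\begin{prop}[{cf.~\cite[Proposition 5.4]{BBTZ2022AMC}}]\label{weights}
Under Assumption \ref{standing}, we have $|Y_i|=\binom{n}{e-1}+\theta_id_e$ for $i\in L$.
Consequently, $n$, $e$, and $Y$ determine $\omega$ up to a scalar factor.
\end{prop}

\begin{proof}
For $y\in Y_i$, Lemmas \ref{kernel on Y} and \ref{kernel on X} give $|Y_i|=\omega_i/\omega(y)=\omega_iK_y(y)=\psi_e^{i,i}(0)$, and the formula follows from \eqref{psi}.
As $d_e>0$, it determines $\theta_{\ell}/\theta_m$, and hence $\omega_{\ell}/\omega_m$.
Finally, $\omega$ equals $\omega_i/|Y_i|$ on $Y_i$.
\end{proof}

\section{A bound on \texorpdfstring{$n$}{n} and the finiteness theorem}\label{sec: finiteness}

The second main result is the following.

\begin{thm}\label{finiteness}
Let $\delta\in(0,1/2)$ and $c>0$.
Up to scalar multiples of $\omega$, only finitely many designs $(Y,\omega)$ satisfy Assumption \ref{standing} with $e\geqslant2$ and
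\begin{equation*}
	\ell<c\cdot n^{\delta}.
\end{equation*}
All of them have $n<c^{2/(1-2\delta)}$.
\end{thm}

Here $e$ varies along with $n$, $\ell$, and $m$.
In \cite[Theorem 7.1]{BBTZ2022AMC}, finiteness is asserted for each fixed $e\geqslant e_0(\delta)$; that statement therefore holds with $e_0(\delta)=2$.
We deduce the theorem from an inequality.

\begin{prop}\label{bound}
Under Assumption \ref{standing}, if $e\geqslant2$ then $n\leqslant\ell^2$.
\end{prop}

\begin{proof}
Fix $y\in Y_{\ell}$.
We first check that $\ell>e$.
We have $\psi_e^{\ell,m}(0)=1$, and $\psi_e^{\ell,m}(\xi_y)$ has mean zero on $X_m$ by \eqref{orthogonality}.
Hence $\psi_e^{\ell,m}$ takes both signs on $\{0,1,\dots,\ell\}$.
It also has $e$ zeros in this set by Theorem \ref{structure}\,(ii), so that $\ell+1\geqslant e+2$.

Since $|D_{\ell,\ell}|=e$, there is an $r\in\{0,1,\dots,e\}$ such that no two distinct members of $Y_{\ell}$ meet in exactly $r$ points.
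As $e\geqslant 2$, we have $r+1\leqslant2e-1$.
Applying \eqref{shell design} to monomials, we find that every set of size $s\leqslant r+1$ lies in exactly
\begin{equation*}
	\lambda_s=|Y_{\ell}|\binom{\ell}{s}\Big/\binom{n}{s}>0
\end{equation*}
members of $Y_{\ell}$.
Let $R$ be an $r$-subset of $y$.
Every member of $Y_{\ell}$ containing $R$ also contains one of the $\ell-r$ points of $y\setminus R$.
This holds for $y$ itself because $r<\ell$, and for the other members by the choice of $r$.
Therefore
\begin{equation*}
	\lambda_r\leqslant(\ell-r)\lambda_{r+1}=\frac{(\ell-r)^2}{n-r}\,\lambda_r,
\end{equation*}
and so $n\leqslant(\ell-r)^2+r\leqslant\ell^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finiteness}]
By Proposition \ref{bound}, we have $n\leqslant\ell^2<c^2n^{2\delta}$, that is, $n<c^{2/(1-2\delta)}$.
Since $2e<n$, this leaves finitely many triples $(n,e,Y)$.
Each of them determines $\omega$ up to a scalar factor by Proposition \ref{weights}.
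\end{proof}

\begin{exam}
Deleting a point of the Witt $4$-$(23,7,1)$ design gives a tight relative $4$-design of constant weight with $(n,\ell,m)=(22,6,7)$, $|Y_6|=77$, and $|Y_7|=176$; cf.~\cite{BBZ2017DCC}.
Here $\theta_6=5/19$ and $d_2=209$, and Proposition \ref{weights} reads $77=22+55$.
The zeros of $\psi_2^{6,6}$ are $4$ and $6$, so distinct members of $Y_6$ meet in $2$ or $0$ points.
Thus $r=1$ in the proof of Proposition \ref{bound}, which gives $22\leqslant5^2+1$.
\end{exam}

\begin{rem}
Theorem \ref{finiteness} does not extend to $e=1$.
By \cite[Theorem 2.2]{BBB2014DM}, a Hadamard matrix of order $n/2+1$ with $n\equiv6\pmod 8$ yields a tight relative $2$-design with $L=\{2,n/2\}$.
Taking $n=2^k-2$ $(k\geqslant3)$, we get infinitely many designs with $\ell=2$.
\end{rem}

\end{document}
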